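\documentclass[aps,prb,twocolumn,showpacs]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Polaron-related magnetoresistance of n-type Zn$_{1-x}$Mn$_{x}$O
and other diluted magnetic semiconductors in the weakly localized regime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conductivity correction caused by the adjustment of localized spins to
the wave functions of diffusing electrons, the metallic precursor of bound
magnetic polarons, is calculated for a paramagnetic semiconductor with slow
spin fluctuations. It is obtained to leading order in $1/k_Fl$ and to all
orders in the ratios of the spin-disorder scattering rate and of the s-d
splitting to temperature. The correction is shown to be independent of the
Coulomb amplitudes and always localizing. In zero field it has a closed form
and sets in as $T^{-2}$ in two dimensions and as $T^{-3/2}$ in three. In a
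magnetic field it produces a resistance maximum followed by negative
magnetoresistance below a temperature $T^*$, which is evaluated with no new
parameter to be 0.3~K for Zn$_{0.97}$Mn$_{0.03}$O:Al. A sum rule limits the
magnetoresistance that can be attributed to this mechanism.
\end{abstract}

\pacs{72.15.Rn, 72.25.Rb, 72.80.Ey, 75.50.Pp}

\maketitle

Charge transport in doped diluted magnetic semiconductors (DMS) is a sensitive
probe of the s-d exchange interaction, because quantum corrections to the
conductivity\cite{AA85} respond to both spin splitting and spin scattering.
One consequence is well understood. The giant splitting of the conduction band
suppresses a part of the electron-electron correction\cite{LR82} and gives
positive magnetoresistance (MR). At subkelvin temperatures, however, a
resistance upturn and an additional negative MR appear in
n-(Cd,Mn)Se,\cite{Sawi86} n-(Zn,Mn)O,\cite{Andr05} and
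n-(Cd,Mn)Te.\cite{Jaro07} Andrearczyk {\em et al.}\cite{Andr05} attributed
this MR in metallic (Zn,Mn)O to incipient magnetic polarons, but had to leave
it out of their calculation for want of a theory. The same gap is noted in a
later review,\cite{Diet08} and we are not aware that it has been closed.

In this paper we calculate the polaron precursor on the metallic side of the
localization boundary. Its origin is that localized spins equilibrate in the
presence of a {\em given} impurity configuration, so that spin disorder and
potential disorder become correlated. Nagaev\cite{Naga01} considered such
correlations within Boltzmann theory. Closest to our work is that of Lemonik
and Aleiner,\cite{Lemo14} who obtained the corresponding quantum correction
for nonmagnetic two-level defects, to first order in their concentration.
Belitz, Kirkpatrick, and Vojta\cite{Beli00} introduced the field theory of
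annealed magnetic disorder and studied its scaling near two dimensions,
without the Cooper channel. Kondo terms, spin pairs, and inelastic spin flips
have been examined for dilute magnetic alloys.\cite{Ohka83,Vavi03,Burm18} For
DMS a first-order theory is insufficient, as the first-order term vanishes in
zero field and the spin scattering rate exceeds $k_BT/\hbar$ in the range of
interest. We sum all orders in this rate, for arbitrary spin splitting and
with the Coulomb interaction included. We then establish the sign of the
effect, its temperature dependence, a criterion for negative MR, and a sum
rule. We set $\hbar=k_B=1$, except in numerical estimates and where $\hbar$ is
displayed.

We consider a degenerate, interacting electron liquid with the one-particle
hamiltonian
\begin{equation}
H=\frac{\bm{p}^2}{2m^*}+U(\bm{r})+\frac{\Delta}{2}\hat\sigma_z
+\bm{b}(\bm{r})\cdot\hat{\bm{\sigma}} .
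\end{equation}
The impurity potential $U$ determines the momentum relaxation time $\tau$, the
mean free path $l$, and the diffusion constant $D$. The density of states is
$\rho_F=2\nu$. Spins $S$ of concentration $n_s=x_{\rm eff}N_{\rm o}$ produce
the mean splitting $\Delta=\alpha n_sm$, where $\alpha$ is the s-d exchange
integral and $m=|\langle S_z\rangle|$. The field $\bm{b}$ describes their
thermodynamic fluctuations. As in the theory of bound magnetic
polarons,\cite{Diet83} we take it to be static and Gaussian, which is
appropriate for slow spins that are more numerous than the electrons. Without
carriers it is short-ranged, with the variances
$W^0_\mu=\alpha^2n_s\langle\delta S_\mu^2\rangle/4$, $\mu=x,y,z$. With
carriers, its Gaussian weight is multiplied by $\exp(-\Phi[U,\bm{b}]/T)$,
where $\Phi$ is the electronic grand potential, and is normalized separately
for each $U$.

The impurity average of $\Phi$ supplies the RKKY interaction, which changes the
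variances to $W_\mu(q)=W^0_\mu/[1-I_\mu u(q)]$. Here $I_\mu=\rho_FW_\mu^0/T$,
and $u(q)\le1$ is the Lindhard function normalized to $u(0)=1$. The
golden-rule scattering rates are then
\begin{equation}
\gamma_\mu=\pi Ta_\mu,\qquad
a_\mu=\left\langle\frac{I_\mu}{1-I_\mu u(q)}\right\rangle ,
\label{eq:a}
\end{equation}
where the average runs over momentum transfers on the Fermi surface. We write
$\gamma_z=\gamma_\parallel$, $\gamma_x=\gamma_y=\gamma_\perp$, and
$\gamma=\gamma_\parallel+2\gamma_\perp$. In zero field $I_\mu=T_F/T$, where
$T_F=\rho_F\alpha^2n_sS(S+1)/12$ is the mean-field temperature of
carrier-induced ferromagnetism.\cite{Diet97} Thus $\gamma\ge3\pi T_F$, and
$\gamma$ exceeds $T$ far above $T_F$. Random positions of polarized spins add
a frozen field along $z$, with the rate
$\gamma_c=\pi\rho_F\alpha^2n_sm^2/4$. Fermi-liquid renormalizations are
understood to be included in $D$, $\Delta$, and the rates. We work in the
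paramagnetic phase, take the diffusive limit $T,\Delta,\gamma\ll1/\tau$, and
expand in $1/k_Fl$ at fixed $a_\mu$ and $\Delta/T$.

In order to isolate the polaron effect we write
\begin{equation}
\sigma=\sigma_{\rm fr}+\delta\sigma_{\rm pol}.
\end{equation}
Here $\sigma_{\rm fr}$ is the conductivity of a reference system, in which
$\bm{b}$ has the same variances $W_\mu(q)$ but is frozen and independent of
$U$. It comprises the Drude term and the known weak-localization and
interaction corrections,\cite{AA85,LR82,Hika80} and hence all the terms
evaluated in Ref.~\onlinecite{Andr05}.

Both systems are described by the replica sigma model\cite{Fink83,Beli00} for
a matrix $Q$, $Q^2=1$, which carries spin, Matsubara frequency $\epsilon$, and
replica $\ell=1,\dots,N$ indices, with $N\to0$. In the diffuson sector the
action is
\begin{align}
{\cal S}={}&\frac{\pi\nu}{4}\int d\bm{r}\,\Big\{
D\,{\rm Tr}(\nabla Q-i[\bm{A},Q])^2 \nonumber\\
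&-4\,{\rm Tr}\big[(\epsilon-i\Delta\hat\sigma_z/2)Q\big]
-\gamma_c{\rm Tr}(\hat\sigma_zQ)^2 \nonumber\\
&-\sum_\mu\gamma_\mu X_\mu\Big\}+{\cal S}_{ee}.
\label{eq:action}
\end{align}
A frozen field is common to all replicas, which gives
$X_\mu={\rm Tr}(\hat\sigma_\mu Q)^2$. An equilibrated field is integrated out
in each replica separately, which gives
$X_\mu=\sum_\ell{\rm Tr}(\hat\sigma_\mu Q^{\ell\ell})^2$. The Coulomb part
${\cal S}_{ee}$ is the same in the two cases and is bilinear in the
replica-diagonal blocks $Q^{\ell\ell}$.

To obtain the conductivity we apply to replica 1 a uniform vector potential
along $x$. With the charge absorbed, it reads
$A=A_0e^{-i\Omega\theta}+{\rm c.c.}$ in the imaginary time $\theta$, and as a
matrix it shifts $\epsilon$ by $\pm\Omega$. The term of order $|A_0|^2$ in the
effective action equals $V\sigma\Omega|A_0|^2/e^2T$, where $V$ is the volume.
The saddle point $Q=\Lambda={\rm sgn}\,\epsilon$ yields $\sigma=2e^2\nu D$ for
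both systems. The leading correction in $1/k_Fl$ comes from Gaussian
fluctuations,
\begin{equation}
Q=\begin{pmatrix}1-2ww^\dagger&2w\\ 2w^\dagger&-1+2w^\dagger w\end{pmatrix}
+O(w^3),
\label{eq:Q}
\end{equation}
where the blocks refer to positive and negative frequencies. Averaging over
$\bm{b}$ generates also products of two traces
${\rm Tr}\,\hat\sigma_\mu Q^{\ell\ell}$. These are quartic in $w$ and have
been omitted from Eq.~(\ref{eq:action}).

The quadratic action does not mix different pairs of replicas. For the
replica-diagonal modes the two forms of $X_\mu$ coincide, so these modes
cancel from $\delta\sigma_{\rm pol}$. They are also the only modes that enter
${\cal S}_{ee}$ at quadratic order. It follows that $\delta\sigma_{\rm pol}$
{\em does not depend on the Coulomb amplitudes}, whatever their strength.

There remain the modes that connect replica 1 with one of the other $N-1$
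replicas. Let replica 1 carry the frequency $\epsilon>0$ and its partner
$-\epsilon'<0$. Inserting Eq.~(\ref{eq:Q}) into Eq.~(\ref{eq:action}) we find
${\cal S}=2\pi\nu\int d\bm{r}\,{\rm Tr}\,w^\dagger{\cal L}w$, with
\begin{equation}
{\cal L}=\omega+M-2D\Pi_xA+DA\Lambda A .
\label{eq:L}
\end{equation}
Here $\omega=\epsilon+\epsilon'$, the last two terms are projected on positive
frequencies, and
\begin{align}
Mw={}&(D\bm{\Pi}^2+\gamma)w
-\frac{i\Delta}{2}(\hat\sigma_zw\mp w\hat\sigma_z)\nonumber\\
&+\gamma_c(w\mp\hat\sigma_zw\hat\sigma_z)
\mp\kappa\sum_\mu\gamma_\mu\hat\sigma_\mu w\hat\sigma_\mu .
\label{eq:M}
\end{align}
The frozen field corresponds to $\kappa=1$ and the equilibrated one to
$\kappa=0$. The upper signs, with $\bm{\Pi}=-i\nabla$, refer to diffusons. A
cooperon is a diffuson formed with the time-reversed copy of the partner
replica, in which all exchange and magnetic fields are inverted. This gives
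the lower signs and $\bm{\Pi}=-i\nabla+2e\bm{A}_B$, where $\bm{A}_B$ is the
vector potential of the static field $B$. The source terms are unchanged,
since they act on replica 1 only.

Integration over $w$ adds ${\rm Tr}\ln{\cal L}$ to the action. The diagonal
element of $A\Lambda A$ equals $2|A_0|^2$ for $\epsilon>\Omega$ and vanishes
for $0<\epsilon<\Omega$. The modes in which replica 1 has the negative
frequency contribute equally. With $G_\omega=(\omega+M)^{-1}$, each partner
replica therefore gives
\begin{align}
\delta{\cal S}_\kappa=4D|A_0|^2\sum_{\epsilon,\epsilon'>0}{\rm Tr}\big[&
G_{\omega+\Omega}\nonumber\\
&-2D\Pi_xG_\omega\Pi_xG_{\omega+\Omega}\big],
\label{eq:dS}
\end{align}
where the trace now covers position, spin, and both kinds of modes. The
required difference is $(N-1)(\delta{\cal S}_0-\delta{\cal S}_1)$, which tends
to $\delta{\cal S}_1-\delta{\cal S}_0$.

We evaluate Eq.~(\ref{eq:dS}) in the time representation. Let
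\begin{align}
Z_\kappa(t)&={\rm Tr}\,e^{-Mt},\nonumber\\
C(t,s)&=2D\,{\rm Tr}\big[\Pi_xe^{-M(t-s)}\Pi_xe^{-Ms}\big].
\end{align}
A constant shift of $\Pi_x$ is a gauge transformation and leaves $Z_\kappa$
unchanged. At second order in the shift this implies
$\int_0^tC\,ds=Z_\kappa$. Cyclicity of the trace gives $C(t,s)=C(t,t-s)$, so
that $\int_0^t(t-s)C\,ds=tZ_\kappa/2$. The trace in Eq.~(\ref{eq:dS}) is thus
\begin{align}
&\int_0^\infty\! dt\,e^{-\omega t}\int_0^t\! ds\,C(t,s)
\big(e^{-\Omega t}-e^{-\Omega s}\big)\nonumber\\
&\qquad=-\frac{\Omega}{2}\int_0^\infty\! dt\,t\,e^{-\omega t}Z_\kappa(t)
+O(\Omega^2).
\end{align}
The left side is analytic in $\Omega$, which permits the continuation to the
static limit. Finally,
$\sum_{\epsilon,\epsilon'>0}e^{-\omega t}=1/(4\sinh^2\pi Tt)$. In terms of
$R(t)=\pi Tt/\sinh\pi Tt$ we arrive at
\begin{equation}
\delta\sigma_{\rm pol}=-\frac{e^2D}{2\pi^2T}\int_0^\infty\frac{dt}{t}\,
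R^2(t)\,\frac{Z_1(t)-Z_0(t)}{V}.
\label{eq:main}
\end{equation}
No expansion in $\gamma/T$ or $\Delta/T$ has been made.

Equation~(\ref{eq:main}) has a simple meaning, which also provides a check.
Thermal weighting favors spin configurations of low $\Phi$, and so shifts
$\sigma$ by $-1/T$ times the covariance of $\sigma$ and $\Phi$ over these
configurations. This is the mesoscopic covariance of two samples with the same
$\bm{b}$, less that of two samples with independent $\bm{b}$. The correlator
of their total densities of states\cite{AS86,Akke07} is
$(2\pi^2)^{-1}\int_0^\infty dt\,tZ_\kappa(t)\cos(E-E')t$. The thermal kernels
of $\sigma$ and $\Phi$ have the Fourier transforms $R$ and $R/t^2$,
respectively. The Einstein relation then reproduces Eq.~(\ref{eq:main}) with
its prefactor. Thus the spins gain energy by depleting the density of states
at the Fermi level, as they do when a polaron is bound. As a second check,
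replace $\bm{b}\cdot\hat{\bm\sigma}$ by a scalar potential. To first order
this is a static attraction of strength $F=-\gamma/\pi T$. In two dimensions
the diffuson part of Eq.~(\ref{eq:main}) becomes $-(Fe^2/2\pi^2)\ln T\tau$,
which is the known Hartree correction.\cite{AAL80}

We next diagonalize Eq.~(\ref{eq:M}), counting the eigenvalues from
$D\bm{\Pi}^2+\gamma$. For diffusons, $w=1$ and $\hat\sigma_z$ give
$-\kappa(\gamma_\parallel\pm2\gamma_\perp)$, while $w=\hat\sigma_\pm$ give
$\kappa\gamma_\parallel+2\gamma_c\mp i\Delta$. For cooperons,
$w=\hat\sigma_\pm$ give $-\kappa\gamma_\parallel$ twice, while $1$ and
$\hat\sigma_z$ are mixed and give
$\kappa\gamma_\parallel+2\gamma_c\pm(4\kappa^2\gamma_\perp^2-\Delta^2)^{1/2}$.
Consequently,
\begin{equation}
(Z_1-Z_0)/V=P(t)\,[K_D(t)+c(t)K_C(t)],
\label{eq:Z}
\end{equation}
where $P=(4\pi Dt)^{-d/2}$ in $d$ dimensions. The orbital factor is
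$c=2eDBt/\sinh2eDBt$ in the bulk or in a perpendicular field, and $c=1$ for a
2D layer in a parallel field. With $p=\gamma_\parallel t$,
$r=2\gamma_\perp t$, $y=\Delta t$, and $\eta=e^{-2\gamma_ct}$,
\begin{align}
K_D&=2e^{-\gamma t}\big[Y+e^{p}(\cosh r-1)\big],\nonumber\\
K_C&=2e^{-\gamma t}\big[Y+\eta e^{-p}
\big(\cos\sqrt{y^2-r^2}-\cos y\big)\big],\nonumber\\
Y&=e^{p}-1-\eta(1-e^{-p})\cos y .
\label{eq:K}
\end{align}
Both kernels are $O(t^2)$ at short times, so that Eq.~(\ref{eq:main}) needs no
cutoff for $d\le3$. Equations (\ref{eq:main})--(\ref{eq:K}) are our main
result.

The sign follows directly. First, $Y\ge e^p-2+e^{-p}\ge0$. Second, the
derivative of $\cos\sqrt{z}$ does not exceed $1/2$ for any real $z$, so that
$\cos\sqrt{y^2-r^2}-\cos y\ge-r^2/2$. Since $\cosh r-1\ge r^2/2$ and
$0\le c\le1$,
\begin{equation}
K_D+cK_C\ge2e^{-\gamma t}(1+c)Y\ge0 .
\end{equation}
Hence $\delta\sigma_{\rm pol}\le0$ at every temperature, splitting, and
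orbital field. Unlike the interference and Coulomb corrections, the polaron
correction never becomes antilocalizing.

For $c=1$ the integral can be done in closed form. We write
$K_D+K_C=\sum_jc_j\exp(-2\pi Tz_jt)$, where $2\pi Tz_j$ are the eigenvalues of
$M-D\bm{\Pi}^2$, counted with the weight $+1$ for $\kappa=1$ and $-1$ for
$\kappa=0$. The expansion $\sinh^{-2}v=4\sum_{n\ge1}ne^{-2nv}$ turns
Eq.~(\ref{eq:main}) into a multiple of
$\sum_nn\sum_jc_j(n+z_j)^{d/2-2}$. This series converges because
$\sum_jc_j=\sum_jc_jz_j=0$. The result is
\begin{align}
\delta\sigma_{\rm pol}^{\rm 2D}={}&-\frac{e^2}{4\pi^2\hbar}
\sum_jc_jz_j\psi(1+z_j),\label{eq:2D}\\
\delta\sigma_{\rm pol}^{\rm 3D}={}&-\frac{e^2}{2(2\pi)^{3/2}\hbar L_T}
\sum_jc_j\big[\zeta(-\tfrac12,1+z_j)\nonumber\\
&\hspace{25mm}-z_j\zeta(\tfrac12,1+z_j)\big],\label{eq:3D}
\end{align}
where $L_T=(\hbar D/k_BT)^{1/2}$, and $\psi$ and $\zeta$ are the digamma and
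Hurwitz functions.

In zero field $a_\mu=a$ and $K_D+K_C=(1+\xi^2)^3-8\xi^3$, with
$\xi=e^{-\pi Tat}$. The exponents are then $z_j=0,a,2a,3a,3a/2$, and the
weights are $c_j=1,3,3,1,-8$. The limiting forms read
\begin{align}
\delta\sigma_{\rm pol}^{\rm 2D}&=-\frac{e^2}{\hbar}\times
\begin{cases}a^2/4,&a\ll1,\\ (9/4\pi^2)\ln(4/3)\,a,&a\gg1,\end{cases}\\
\delta\sigma_{\rm pol}^{\rm 3D}&=-\frac{e^2}{\hbar L_T}\times
\begin{cases}0.187\,a^2,&a\ll1,\\ 0.084\,a^{3/2},&a\gg1.\end{cases}
\end{align}
Since $a\simeq T_F/T$ at high temperatures, the resistance upturn sets in as
$T^{-2}$ in 2D and as $T^{-3/2}$ in 3D. We thus obtain temperature dependent
localization without assuming any preformed polarons or ferromagnetic
clusters. At $a=1$, Eq.~(\ref{eq:3D}) gives $-0.080\,e^2/\hbar L_T$, larger in
magnitude than the singlet Coulomb term,\cite{AA85,Diet08}
$0.031\,e^2/\hbar L_T$. In a quantum well $u(q)=1$ for $q\le2k_F$, so that
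$a=T_F/(T-T_F)$. The correction then grows as $(T-T_F)^{-1}$, faster than any
of the logarithms in $\sigma_{\rm fr}$, for as long as the expansion in
$1/k_Fl$ holds. A field that saturates the spins removes it. No donor-like
states are required, which is relevant to modulation-doped
structures.\cite{Jaro07}

We now consider the field dependence. From Eq.~(\ref{eq:K}) and the bound
$|\cos\sqrt{y^2-r^2}-\cos y|\le\cosh r-1$ we have, uniformly in $\Delta$,
\begin{equation}
K_{D,C}=2\gamma_\parallel t\,(1-\cos\Delta t)
+O\big[\gamma(\gamma+\gamma_c)t^2\big].
\end{equation}
The remainder contributes to Eq.~(\ref{eq:main}) at most a quantity of the
order of $e^2L_T^{2-d}\gamma(\gamma+\gamma_c)/T^2$, which does not grow with
$\Delta$. The first term does grow, and gives
\begin{equation}
\delta\sigma_{\rm pol}\simeq-\frac{e^2D}{\pi}a_\parallel
\int_0^\infty\! dt\,R^2P\,(1+c)(1-\cos\Delta t).
\label{eq:lin}
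\end{equation}
This is the spin counterpart of the Hartree-type term of
Ref.~\onlinecite{Lemo14}. Once the band is split, the Friedel oscillations
carry spin and polarize the magnetic ions. The Coulomb MR\cite{LR82} is given
by the same integral with $a_\parallel(1+c)$ replaced by the triplet amplitude
$F_\sigma$. The essential difference is that $F_\sigma$ is a constant, whereas
$a_\parallel$ follows the differential susceptibility and vanishes at
saturation.

In 3D we use $\int_0^\infty t^{-3/2}(1-\cos\Delta t)\,dt=(2\pi\Delta)^{1/2}$.
For $\Delta\gg T,\gamma,\gamma_c,eDB$ the leading term of the total MR becomes
\begin{align}
\sigma(B)-\sigma(0)&\simeq-\sigma_s\,(F_\sigma+2a_\parallel)
\sqrt{\Delta/\Delta_s},\label{eq:MR}\\
\sigma_s&=\frac{e^2}{4\pi^2\hbar}\sqrt{\frac{\Delta_s}{2\hbar D}},\nonumber
\end{align}
where $\Delta_s=\alpha n_sS$. Near saturation only the two lowest Zeeman
levels are populated, so that
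$\langle\delta S_z^2\rangle\simeq S-m\equiv\delta$. Then
$a_\parallel\simeq\rho_F\alpha\Delta_s\delta/4ST$ and
$\Delta=\Delta_s(1-\delta/S)$. To first order in $\delta$,
\begin{align}
\sigma(B)-\sigma(0)&\simeq-\sigma_sF_\sigma
\left[1+\frac{\delta}{2S}\left(\frac{T^*}{T}-1\right)\right],\nonumber\\
T^*&=\frac{\rho_F\alpha\Delta_s}{F_\sigma}=\frac{12\,T_F}{(S+1)F_\sigma}.
\label{eq:Tstar}
\end{align}
For $T<T^*$ the resistance approaches its saturation value from above. It must
therefore pass through a maximum, beyond which it decreases with the field.
For $S=5/2$ and $F_\sigma=1$ this sufficient condition reads $T<3.4\,T_F$, and
is met well inside the paramagnetic phase.

The strength of the effect is limited by thermodynamics. In the mean-field
approximation the spins experience the Zeeman energy
$g\mu_BB+\rho_F\alpha\Delta/4$. Differentiation of $\Delta=\alpha n_sm$ and
comparison with Eq.~(\ref{eq:a}) give
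\begin{equation}
a_\parallel\le\frac{I_z}{1-I_z}
=\frac{\rho_F\alpha}{4g\mu_B}\frac{d\Delta}{dB},
\end{equation}
with equality in the limit $I_z\ll1$. The polaron part of Eq.~(\ref{eq:MR}) is
thus bounded by a total derivative, and
\begin{equation}
\int_0^\infty2\sigma_sa_\parallel\sqrt{\Delta/\Delta_s}\;dB\le
\sigma_s\,\frac{\rho_F\alpha\Delta_s}{3g\mu_B}.
\label{eq:sum}
\end{equation}
The right side depends neither on temperature nor on the shape of the
magnetization curve. For $T\gg T_F$ the bound is attained, so that cooling
makes the polaron peak higher and narrower at a constant area. The argument
assumes that the bare susceptibility of the ions is local on the scale
$1/k_F$. Orbital suppression of the cooperon can only reduce the area.

To estimate the magnitudes we adopt the parameters reported\cite{Andr05} for
Zn$_{0.97}$Mn$_{0.03}$O:Al, namely $n=1.4\cdot10^{20}$~cm$^{-3}$,
$m^*=0.3m_o$, mobility 14~cm$^2$/Vs, $x_{\rm eff}=0.020$,
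$N_{\rm o}=4.24\cdot10^{22}$~cm$^{-3}$, $\alpha N_{\rm o}=0.19$~eV, and
$F_\sigma=1$. They lead to $D=3.1$~cm$^2$/s, $\rho_F\alpha=2.9\cdot10^{-3}$,
$\Delta_s=9.5$~meV, $\hbar/\tau=0.28$~eV, and $\sigma_s/\sigma=3.0$\%. We then
obtain $T_F=0.09$~K and $T^*=0.32$~K, within the subkelvin range where the
anomalies of n-type DMS are found. At 0.2~K the polaron term amounts to a few
tenths of a percent of $\sigma$ in zero field, and to about 1\% at its peak.
The spin-orbit rate, $\lambda_{\rm so}^2k_F^2\tau\approx0.02$~K for the
coupling constant of Ref.~\onlinecite{Andr05}, is negligible against the
zero-field value $\gamma\gtrsim0.9$~K. The right side of Eq.~(\ref{eq:sum}) is
$2.4\cdot10^{-3}\sigma\times1$~T. This restricts the interpretation proposed
in that work. At the order considered here, the polaron precursor can give MR
of one percent over a fraction of a tesla, but not over several tesla.

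These numbers are estimates, and we have not fitted the measured curves. The
sample has only $k_Fl\approx2.4$, and a fit should employ
Eqs.~(\ref{eq:main})--(\ref{eq:K}) together with the full $\sigma_{\rm fr}$,
as the terms dropped from Eq.~(\ref{eq:MR}) are comparable to the resistance
overshoot. The colossal MR of the strongly localized film with $x=7$\% lies
outside the present theory. Furthermore, the transverse spin components are
static only if $g\mu_BB\ll T$. Since
$\Delta/g\mu_BB\gtrsim4T_F/\rho_F\alpha T\approx600$ in weak fields at 0.2~K,
this range covers the entire crossover at $\Delta\sim T$ and extends far into
the domain of Eq.~(\ref{eq:MR}). In stronger fields we have used only
Eq.~(\ref{eq:lin}). It involves $S_z$, which is static for quantum spins as
well. The precessing components mediate a retarded interaction\cite{Burm18}
whose dimensionless amplitude at a frequency $\omega\gg g\mu_BB$ is of the
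order of $\rho_F\alpha\Delta/\omega$. We have not computed its effect, but
power counting indicates that it changes $F_\sigma$ in Eq.~(\ref{eq:MR}) only
by about $\rho_F\alpha$, up to a logarithm.

In summary, we have derived the quantum correction that arises when localized
spins equilibrate with diffusing carriers, at arbitrary ratios of the spin
scattering rate and spin splitting to temperature. It adds to the established
interference and Coulomb terms and requires no further material parameter. It
always lowers the conductivity, and does so as a power of temperature. Its
field dependence is governed by the differential susceptibility, which leads
to negative MR below $T^*$ and to the sum rule (\ref{eq:sum}). The polaron
hypothesis can therefore be tested quantitatively against magnetization and
transport data for metallic samples. The same formulae apply to other n-type
DMS with isotropic spins, such as (Cd,Mn)Se and gated (Cd,Mn)Te quantum wells,
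where Eq.~(\ref{eq:2D}) predicts a zero-field correction that depends on the
single parameter $a$.

\end{document}
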